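# Bond-Order Density Waves at Every Rational Filling from Competing Interactions of Rydberg Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimerized Rydberg chains with van der Waals repulsion $V$ and dipolar hopping $t$ have been found numerically to host bond-order-density-wave (BODW) phases at a few fillings. We prove that such phases occur at every filling $p/q$ with $q\ge3$, keeping both power-law tails. For any dimerization, the crystal at filling $p/q$ is gapped and incompressible when $|t|\le cVq^{-8}$, with $c$ independent of the filling. We determine its density and bond profiles with controlled errors. These insulators cover all but a fraction $O(|t/V|^{5/8})$ of the detuning range between the empty and the full chain. Strong dimerization yields a second infinite family, consisting of crystals of dimers. For even $q$ the two families break different symmetries.

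*Introduction.—* Atoms driven between two Rydberg levels interact through a $1/r^6$ repulsion and a $1/r^3$ exchange. Zeybek, Mukherjee and Schmelcher [1] studied this competition with the density-matrix renormalization group. On a dimerized chain they found the BODW phase at filling $\rho=1/4$ known from Ref. [2], and a new one at $\rho=1/3$. Their later work on truncated interactions [3] also treats $\rho=1/6$ and topological properties. These results leave open which fillings support BODW order and how much of the phase diagram it occupies.

Without hopping or dimerization, convex repulsion selects evenly spaced crystals [4], which form a complete devil's staircase [5]. Their quantum melting has been studied by strong-coupling expansions and effective theories [6,7]. Comparing the kinetic and potential energies of a defect suggests the scale $|t|\sim Vq^{-8}$. Rigorous stability theory covers rapidly decaying perturbations [8–10] and long-range perturbations of Ising-symmetric models [11]. Shi and Xue [12] recently gave a unified treatment of the classical staircase, together with persistence results for thin-torus quantum Hall operators. None of these theorems covers the Rydberg chain, where translation symmetry is broken and both couplings decay algebraically.

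In this letter we establish the ordered phases of the untruncated model at all rational fillings, up to the scale $Vq^{-8}$. The proof builds on window counting [4,12], iterative block diagonalization [10], and creation operators with relative bounds [9]. The new ingredients are an exact resummation of the van der Waals tail, a bound on the number of low-energy hops, and a stability theorem whose constants do not depend on the period. All proofs are in the Supplemental Material.

*Model and Hamiltonian.—* The atoms sit at positions $y_i$, with $y_{i+1}-y_i=a_1$ for odd $i$ and $a_2$ for even $i$. The dimerization is $\alpha=(a_1/a_2)^3\in(0,1]$, so $\alpha=1$ is the uniform chain. In terms of hard-core bosons, the Hamiltonian of Ref. [1] is

$$
H=\sum_{i<j}t_{ij}(b_i^\dagger b_j+\mathrm{h.c.})+\sum_{i<j}V_{ij}n_in_j-\mu N+\frac\Omega2\sum_i(b_i+b_i^\dagger).\tag{1}
$$

Here $t_{ij}=t\,a_1^3/|y_i-y_j|^3$ with either sign of $t$, and $V_{ij}=Va_1^6/|y_i-y_j|^6$ with $V>0$. The microwave detuning sets $\mu$, and the Rabi frequency $\Omega$ is zero unless stated otherwise. We use a ring of $L$ sites and sum the couplings over periodic images, omitting hops from a site to itself. The symmetry group $\mathcal G$ is generated by translation by two sites and reflection about a bond center.

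Let $B_i=b_i^\dagger b_{i+1}+\mathrm{h.c.}$ As in Ref. [1], order is detected by

$$
\mathcal S_{DW}(k)=\frac1{L^2}\sum_{i,j}e^{ik(i-j)}\langle n_in_j\rangle,\qquad
\mathcal S_{BO}(k)=\frac1{L^2}\sum_{i,j}e^{ik(i-j)}\langle B_iB_j\rangle .
$$

We call a state BODW if each has a peak at some $k\ne0,\pi$ that survives as $L\to\infty$. Dimerization alone does not produce such peaks.

For $\rho=p/q\in(0,1)$ in lowest terms, the $q$ evenly spaced *patterns* are

$$
\omega_i^\theta=\Big\lfloor\frac{pi+\theta}{q}\Big\rfloor-\Big\lfloor\frac{p(i-1)+\theta}{q}\Big\rfloor,\qquad \theta=0,\dots,q-1.\tag{2}
$$

With $\bar V_r=(V_{0,r}+V_{1,r+1})/2$ and $\bar J_r=\bar V_{r-1}-2\bar V_r+\bar V_{r+1}$, define

$$
\mu_\rho=\frac12\sum_{r\ge2}r\bar J_r\big(\lfloor\rho r\rfloor+\lceil\rho r\rceil-1\big),\qquad
w_q=\sum_{m\ge1}mq\,\bar J_{mq}.\tag{3}
$$

These are the center and width of the plateau at $t=0$. The width is of order $Vq^{-7}$.

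*Results.—* The parameter that controls the crystal is

$$g=q^8|t|/V .$$

**Theorem 1.** Fix $\alpha\in(0,1]$. There are constants $c,C>0$ and an integer $M_0$, depending only on $\alpha$, such that the following holds for every $\rho=p/q$ with $g\le c$. In (i) and (iii), $L$ is a large multiple of $2M_0q$.

(i) *Gap.* At $\mu=\mu_\rho$, the lowest $q$ levels are split by at most $CVq^{-8}e^{-L/(2M_0q)}$. They are separated from all other levels by at least $cVq^{-8}$. This remains true for $|\mu-\mu_\rho|\le cVq^{-7}$ and $|\Omega|\le cVq^{-9}$.

(ii) *Incompressibility.* In the thermodynamic limit, the ground-state filling is exactly $\rho$ whenever

$$
|\mu-\mu_\rho|<\tfrac12w_q\big(1-Cg^{5/6}\big).\tag{4}
$$

(iii) *Order.* The lowest $q$ levels are spanned by states $\Psi_\theta$, permuted by $\mathcal G$, in which

$$
\langle n_i\rangle=\omega_i^\theta+O(g),\qquad
\langle B_i\rangle=\begin{cases}-2t_i/\mathcal E_i+O(g^2),&\omega^\theta_i\ne\omega^\theta_{i+1},\\ O(g^2),&\omega^\theta_i=\omega^\theta_{i+1}.\end{cases}\tag{5}
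$$

Here $t_i$ is the hopping amplitude between $i$ and $i+1$, and $\mathcal E_i$ is the classical energy cost of that hop in $\omega^\theta$. The errors are uniform in $p,q,L$, and $\min_i\mathcal E_i\le CVq^{-8}$. For $q\ge3$ and $t\neq0$ these states are BODW.

At $\rho=1/3$, Eq. (5) gives one nearly occupied site in three, with a bond on each side of it. This is the structure reported for the new phase of Ref. [1], which is thus the first case of an infinite family. In this family the bond modulation is induced by the density order. For $\alpha=1$, part (i) also establishes the $\mathbb Z_q$ lobes of the driven uniform chain for all $q$.

The power $q^8$ in Theorem 1 is optimal. Suppose it were replaced by a function that is $o(q^8)$. At fixed small $g$, the leading term of Eq. (5) on the softest bond would then diverge with $q$, contradicting $|\langle B_i\rangle|\le1$. In particular, this perturbative regime ends parametrically below the scale $Vq^{-6}$ used in Ref. [1] to estimate the loss of order.

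Because the constants do not depend on the filling, the plateaus can be summed at fixed hopping.

**Corollary.** Fix $\alpha$ and let $0<|t|/V$ be small. The chain has at least $c\,(V/|t|)^{1/4}$ distinct BODW plateaus. Within the range $0\le\mu\le2\sum_r\bar V_r$ of the classical staircase, the set not covered by the insulators of Theorem 1 has measure at most

$$CV\,(|t|/V)^{5/8}.\tag{6}$$

Any Luttinger liquid in this range is confined to that set.

A second family, with bond order close to its maximum, appears at strong dimerization. Let $N_x=n_{2x-1}+n_{2x}$ be the occupation of cell $x$. By particle-hole symmetry it suffices to take $\rho\le1/2$. Write $2\rho=p'/q'$ in lowest terms, so that $q'=q/2$ for even $q$ and $q'=q$ for odd $q$.

**Theorem 2.** There is an absolute constant $c>0$ with the following property. Suppose that

$$\alpha\le cq^{-27},\qquad \alpha^2\le g\le c\alpha .$$

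Then the filling $\rho$ has a plateau of width at least $c\alpha^2Vq^{-7}$. At a point of this plateau, and for $L$ a large multiple of a fixed integer, $q'$ exponentially close levels lie below a gap of at least $c\alpha^2Vq^{-8}$. They are spanned by states with

$$
\langle N_x\rangle=\omega_x^{\theta}+O(\eta),\qquad
\langle B_{2x-1}\rangle=-\operatorname{sgn}(t)\,\omega_x^{\theta}+O(\eta).\tag{7}
$$

Here $\omega^\theta$ is the pattern (2) for $p'/q'$, and $\eta=g/\alpha+q^9\alpha^{1/3}$.

In these states each boson is shared by the two sites of a cell, and the resulting dimers crystallize. The fillings $1/2$, $1/4$ and $1/6$ give the dimer patterns of Refs. [1–3]. For every even $q$, the same strongly dimerized chain has two different insulators at the same filling. The $q$ states of Theorem 1 break every reflection in $\mathcal G$, whereas each of the $q/2$ states of Theorem 2 preserves one. This extends the distinction between bond and density order noted at $\rho=1/2$ and $1/4$ [1,3] to all even denominators.

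*Conclusion and outlook.—* The Rydberg chain supports two infinite families of ordered insulators, and at weak hopping the first family fills almost the whole phase diagram. The constants have not been optimized, so we do not claim that the theorems reach the simulated point $V/t=200$, $\alpha=0.4$ of Ref. [1]. We also do not prove melting at large $g$. That question, and the nature of the transition between the two families, remain open.

**References**

[1] Z. Zeybek, R. Mukherjee, and P. Schmelcher, arXiv:2303.17470.

[2] A. Hayashi, S. Mondal, T. Mishra, and B. P. Das, arXiv:2111.02224.

[3] Z. Zeybek, P. Schmelcher, and R. Mukherjee, arXiv:2403.06649.

[4] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).

[5] P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[6] F. J. Burnell, M. M. Parish, N. R. Cooper, and S. L. Sondhi, Phys. Rev. B **80**, 174519 (2009); A. Lauer, D. Muth, and M. Fleischhauer, arXiv:1204.0413.

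[7] H. Weimer and H. P. Büchler, Phys. Rev. Lett. **105**, 230403 (2010); E. Sela, M. Punk, and M. Garst, arXiv:1104.2603.

[8] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[9] D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004); Commun. Math. Phys. **261**, 799 (2006).

[10] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

[11] M. F. Lapa and M. Levin, arXiv:2107.11396.

[12] T. Shi and J. Xue, arXiv:2611.02429.

---

# Supplemental Material

Constants $c,C$ may change from line to line. They never depend on $p$, $q$, $L$ or the integer $M$ introduced below. They may depend on $\alpha$, except in the Proposition and in Secs. 4 and 5.

## 1. Mapping of the Rydberg Hamiltonian to a defect model

**Window counting.** A *window* is an interval $I=(i,j]=\{i+1,\dots,j\}$, containing $N_I$ bosons. Windows are counted modulo translation by $L$ and may wind around the ring. Set $J_I=V$ for $|I|=1$, and otherwise

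$$
J_I=V_{i+1,j}-V_{i,j}-V_{i+1,j+1}+V_{i,j+1}
=\int_{y_i}^{y_{i+1}}\!dx\int_{y_j}^{y_{j+1}}\!dy\,\frac{42Va_1^6}{(y-x)^8}.
$$

Then

$$cV|I|^{-8}\le J_I\le CV|I|^{-8}.\tag{S1}$$

Telescoping gives $V_{kl}=\sum_{I\ni k,l}J_I$, so the interaction energy is $\sum_IJ_IN_I(N_I-1)/2$. Since $\mathcal G$ is transitive on sites, $\sum_{|I|=r}J_IN_I=r\bar J_rN$ for $r\ge2$. Therefore, up to a constant,

$$
\sum_{i<j}V_{ij}n_in_j-\mu_\rho N=\sum_IJ_If_I,\qquad
f_I=\tfrac12\big(N_I-\lfloor\rho|I|\rfloor\big)\big(N_I-\lceil\rho|I|\rceil\big).\tag{S2}
$$

Define heights by $\phi_0=0$ and $\phi_j-\phi_i=N_I-\rho|I|$. Since $N_I$ is an integer,

$$
f_I=0\ \text{ if }|\phi_j-\phi_i|<1,\qquad
f_I\ge\max\{\tfrac12,\tfrac14(\phi_j-\phi_i)^2\}\ \text{ otherwise}.\tag{S3}
$$

**Resummation of the tail.** Put $\Lambda=2q$ and $R=M\Lambda$, with $M$ a large integer. Define the integer strain $\xi_i=\phi_{i+\Lambda}-\phi_i$. The function $f_I$ equals $(\phi_j-\phi_i)^2/2$ plus linear and constant terms whose coefficients are $q$-periodic in $|I|$. Hence, for $j-i>\Lambda$,

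$$f_{(i,j+\Lambda]}+f_{(i+\Lambda,j]}-f_{(i,j]}-f_{(i+\Lambda,j+\Lambda]}=\xi_i\xi_j .$$

Fix the parity of $i$, so that $J_I=J_r$ depends only on $r=|I|$. Summing over such $i$, let $\mathcal F_r=\sum_if_{(i,i+r]}$ and $\mathcal C_r=\sum_i\xi_i\xi_{i+r}$. The identity becomes $\mathcal F_{r+\Lambda}-2\mathcal F_r+\mathcal F_{r-\Lambda}=\mathcal C_r$. For $1\le r\le\Lambda$ it follows that

$$
\mathcal F_{r+k\Lambda}=k\mathcal F_{r+\Lambda}-(k-1)\mathcal F_r+\sum_{l=1}^{k-1}(k-l)\,\mathcal C_{r+l\Lambda}.
$$

Substituting this for all $k\ge M$ removes every window longer than $R$:

$$
\sum_IJ_If_I=\sum_{|I|\le R}\tilde J_If_I+\sum_{j-i>\Lambda}G_{ij}\xi_i\xi_j .\tag{S4}
$$

The coefficients remain $\mathcal G$-invariant because $\Lambda$ is even. From $\sum_{k\ge m}kJ_{r+k\Lambda}\le CVq^{-8}m^{-6}$ we obtain

$$
\tilde J_I\ge(1-CM^{-6})J_I,\qquad
0\le G_{ij}\le CVq^{-8}M^{-6}\big(1+|i-j|/R\big)^{-6}.\tag{S5}
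$$

Choose the energy unit $\Delta=c_0Vq^{-8}$, with $c_0$ so small that $\tilde J_I/\Delta\ge2(2\Lambda/|I|)^8$ for all large $M$. Define

$$h_I=\tilde J_If_I/\Delta,\qquad H_0=\sum_{|I|\le R}h_I,\qquad E_X=\sum_{I\subset X,\ |I|\le R}h_I .$$

**Defects.** The Hamiltonian $H_0$ vanishes on the patterns and has the following property.

**(P)** In any configuration $\sigma$ that is not a pattern, one can mark between $1$ and $H_0(\sigma)$ sites so that $\sigma$ agrees with a pattern on every unmarked arc of at least $R$ sites.

To see this, mark one site in each window with $|I|\le q$ and $h_I>0$. Each such window has $h_I\ge1$. On a long unmarked arc, Eq. (S3) shows that $\phi$ is $q$-periodic and that its values differ by less than $1$. The integers $q\phi_i\equiv-pi\pmod q$ therefore fill a set $\{\theta-q+1,\dots,\theta\}$. Thus $\phi_i+\rho i=\lfloor(pi+\theta)/q\rfloor$, which is Eq. (2). If there are no marks, the same argument shows that $\sigma$ is a pattern.

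The patterns are the translates of one configuration, and $\mathcal G$ permutes them transitively. For odd $q$, even translations suffice. For even $q$, a bond reflection pairs up the residues modulo $q$, so it cannot fix a pattern, because $p$ is odd. It must therefore exchange the two orbits of the even translations.

## 2. Stability criterion and bounds on the long-range terms

**Setting.** The criterion applies to a ring with finitely many states per site and the following structure.

- $\Lambda$ is even, $R=M\Lambda$ with $M\ge2$, and $L$ is a large multiple of $R$.
- $H_0=\sum_{|I|\le R}h_I$, where $h_I\ge0$ is diagonal and depends only on the sites in $I$.
- The patterns are all translates of one $\Lambda$-periodic configuration. They have zero energy, and (P) holds.
- A group of ring isometries permutes the $h_I$, contains translation by two sites, and is transitive on the patterns.

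A *label* $X$ is a nonempty union of arcs, each with at least $R$ sites. Its *hull* is a shortest arc containing it. Put

$$v(X)=|X|/R,\qquad d(X)=1+|\mathrm{hull}\,X|/R,\qquad \lambda_\kappa(X)=e^{\kappa v(X)}d(X).$$

An operator is *attached* to $X$ if it acts only on $X$ and changes only sites whose $R$-neighborhood lies in $X$. An *interaction* $W=\sum_XW_X$ is a family of such operators, not necessarily Hermitian. It is *covariant* if the symmetry group permutes its terms along with their labels.

Write $\|\psi\|=\sum_\sigma|\psi(\sigma)|$ for the $\ell^1$ norm in the configuration basis. Divide the ring into blocks of $R$ sites, and let $\bar X$ be the set of blocks meeting $X$. Note that $|\bar X|\le3v(X)$. For sets $\mathcal B$ of blocks, define

$$
\gamma_{\mathcal B}(W)=\max_\sigma\sum_{X:\bar X=\mathcal B}\lambda_\kappa(X)\frac{\|W_X\sigma\|}{1+E_X(\sigma)},\qquad
\|W\|_\kappa=\max_{\text{blocks }\beta}\ \sum_{\mathcal B\ni\beta}\gamma_{\mathcal B}(W).\tag{S6}
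$$

For covariant $W$ this equals $(R/L)\sum_{\mathcal B}|\mathcal B|\gamma_{\mathcal B}$.

**Proposition.** There are absolute constants $\epsilon_0,C>0$ with the following property. If $W$ is covariant and $\epsilon=\|W\|_{2}\le\epsilon_0$, there are an invertible $S$ and a number $E_*$ with

$$
S^{-1}(H_0+W)S=E_*+H_0+\mathcal M,\qquad
\|\mathcal M\sigma\|\le C\epsilon\begin{cases}e^{-L/R},&\sigma\text{ a pattern},\\ H_0(\sigma),&\text{otherwise}.\end{cases}\tag{S7}
$$

The operator $S$ is analytic in $W$ and commutes with the symmetries. It conserves particle number if every $W_X$ does, and $S=1$ if every $W_X$ is diagonal. If $O$ is attached to an arc $X$ of at most $10R$ sites and $\|O\sigma\|\le1+E_X(\sigma)$ for all $\sigma$, then

$$\|S^{-1}OS\sigma\|\le C\,(1+H_0(\sigma)).\tag{S8}$$

The proof is given in Sec. 5. We now bound the terms of $H/\Delta-H_0$, labeling each by the $2R$-neighborhood of the sites on which it acts. We group terms by their starting block and by either their final block or their range. Each group involves boundedly many sets $\mathcal B$, each of bounded size. It therefore suffices to bound each group uniformly in $\sigma$ and to sum over the groups starting in one block.

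**Van der Waals tail.** Let $i\ne j$ lie in an arc of $\Lambda$ indices, with $\xi_i\xi_j\neq0$. Some element of $\{\phi_i,\phi_{i+\Lambda}\}$ differs from some element of $\{\phi_j,\phi_{j+\Lambda}\}$ by at least $(|\xi_i|+|\xi_j|)/2\ge1$. By Eq. (S3), the corresponding window has $f_I\ge|\xi_i\xi_j|/4$. Different pairs give different windows, all shorter than $2\Lambda$. Also $\xi_i^2=2f_{(i,i+\Lambda]}$.

Thus $(\sum|\xi_i|)^2\le8\sum f_I$ on this arc, the second sum running over the windows just described. Applying Cauchy–Schwarz to the $M$ arcs in a block $\beta$ gives

$$\Big(\sum_{i\in\beta}|\xi_i|\Big)^2\le CM\,E_X$$

for the label $X$ of any tail term with an index in $\beta$. By Eq. (S5), two blocks at separation $m$ contribute at most $CM^{-5}(1+m)^{-5}$, including the weight $\lambda_2$. The tail therefore has norm at most $CM^{-5}$.

**Dipolar hopping.** Counting all hops in a block would lose a power of $q$. To avoid this, we replace $H$ by $\Gamma H\Gamma^{-1}$, where

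$$\Gamma=\prod_K(1+E_K)^{-1/(2R)}$$

and $K$ runs over all $L$ arcs of $R$ sites. Diagonal terms are unchanged.

Suppose $\sigma'$ differs from $\sigma$ on at most two sites, with $2R$-neighborhood $X$. At most $2R$ arcs $K$ contain one of these sites. A window $I$ with $|I|\le\Lambda$ that contains one of them lies in at least $R/2$ of those arcs. Hence

$$
\Gamma(\sigma')/\Gamma(\sigma)\le(1+E_X(\sigma))\,(1+h_I(\sigma'))^{-1/4}.\tag{S9}
$$

Fix $\sigma$ and a range $r\ge1$. Let $\sigma^i$ result from an allowed hop $i\to i+r$. Let $h^{(i)}$ be the largest $h_I(\sigma^i)$ among the windows permitted in Eq. (S9).

Consider starting points that lie in one arc of $\Lambda$ sites and in one residue class modulo $r$. For two of them, $i<i'$, the window $\{i+r,\dots,i'\}$ gains a boson in $\sigma^i$ and loses one in $\sigma^{i'}$. The function $f_I$ cannot vanish at two occupations that differ by $2$, so

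$$\max\{h^{(i)},h^{(i')}\}\ge\big(\Lambda/(i'-i)\big)^8 .$$

Among any $m\ge2$ of these starting points, two are within distance $\Lambda/(m-1)$. The $m$th smallest $h^{(i)}$ is therefore at least $(m-1)^8$, and

$$\sum_i(1+h^{(i)})^{-1/4}\le1+\sum_{m\ge2}(m-1)^{-2}<3 .$$

A whole block contributes at most $3M\min(r,\Lambda)$. Leftward hops obey the same bound. Using $|t_{i,i+r}|\le|t|r^{-3}$, the norm of the hopping is at most

$$
\frac{CM|t|}{\Delta}\sum_{r\ge1}r^{-3}\min(r,\Lambda)\Big(1+\frac rR\Big)\le\frac{CM|t|}{\Delta}\sum_{r\ge1}r^{-2}\le CMg .
$$

**Drive and detuning.** By Eq. (S9), the drive has norm at most $CR|\Omega|/\Delta$. For the detuning, use $N-\rho L=\Lambda^{-1}\sum_i\xi_i$ and $|\xi_i|\le h_{(i,i+\Lambda]}$. Altogether, $\Gamma H\Gamma^{-1}/\Delta=H_0+W$ up to a constant, with $W$ covariant and

$$
\epsilon\le C\Big(M^{-5}+Mg+Mq^9\frac{|\Omega|}V+q^7\frac{|\mu-\mu_\rho|}V\Big).\tag{S10}
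$$

## 3. Verification of phases for arbitrary dimerization

**Theorem 1(i).** Choose $M=M_0$ large and then $c$ small, so that Eq. (S10) is small. Apply Gershgorin's theorem to the columns of $H_0+\mathcal M$. By Eq. (S7), exactly $q$ eigenvalues lie within $C\epsilon e^{-L/R}$ of zero, and all others are at least $1-C\epsilon$. Restoring the unit $\Delta$ proves (i).

**Theorem 1(ii).** Take $\Omega=0$ and $\mu=\mu_\rho$. Then $S$ conserves $N$, so Gershgorin's theorem applies in each sector. If $q$ divides $r=|I|$, then $f_I\ge|N_I-\rho r|/2$, and hence

$$\sum_{|I|=r}J_If_I\ge\tfrac12\,r\bar J_r\,|N-\rho L| .$$

Sum this over $r=q,2q,\dots,R$. Equations (S1) and (S5) give $\Delta H_0\ge\frac12(1-CM^{-6})w_q|N-\rho L|$. The lowest energies $E(N)$ of $H$ in the sectors thus satisfy

$$
E(N)-E(\rho L)\ge\tfrac12w_q\big[1-C(M^{-5}+Mg)\big]\,|N-\rho L| .\tag{S11}
$$

Choose $M=\lceil g^{-1/6}\rceil$, or $M$ arbitrarily large if $g=0$. Then the sector $N=\rho L$ minimizes the energy throughout the interval (4), for all large multiples $L$ of $R$. The couplings are summable, so the ground-state energy per site has a thermodynamic limit. That limit is linear in $\mu$ on the interval, with slope $-\rho$. This proves (ii).

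**Theorem 1(iii).** Return to $M=M_0$, and let $t$ be complex in a disk of radius proportional to $Vq^{-8}$. Let $P$ project onto the patterns. Let $\Pi$ be the Riesz projector of $H_0+\mathcal M$ for the contour $|\zeta|=1/2$. On this contour, in the $\ell^1$ operator norm,

$$\|\mathcal M(H_0-\zeta)^{-1}\|\le C\epsilon,\qquad \|(1+H_0)(H_0-\zeta)^{-1}\|\le4 .$$

The resolvent series gives $\|\Pi-P\|\le C\epsilon$ and $\|(1+H_0)\Pi\|\le C$. The vectors $\Psi_\theta=\Gamma^{-1}S\Pi\omega^\theta$ therefore span the lowest $q$ levels. They are permuted by $\mathcal G$, so their Hilbert norms are equal.

Let $O$ be $n_i$ or $B_i$. Its compression to these levels has, in the basis $\Psi_\theta$, the matrix

$$O_{\rm eff}(t)=(P\Pi P)^{-1}P\,\Pi\,S^{-1}\Gamma O\Gamma^{-1}S\,\Pi P .$$

By Eqs. (S8) and (S9), this matrix is analytic on the disk and has $\ell^1$ norm at most $C$. Cauchy's estimate bounds the remainder by $Cg$ after order zero and by $Cg^2$ after order one.

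At $t=0$ we have $\Psi_\theta=\omega^\theta$ and $O_{\rm eff}=POP$. For $O=B_i$ this vanishes. The first-order term is then the usual expression $-P(O\mathcal RT+T\mathcal RO)P$, where $T$ is the hopping operator and $\mathcal R$ is the reduced resolvent of the classical energy (S2). Two hops cannot connect different patterns on a long ring. This term is therefore diagonal, with entry $-2t_i/\mathcal E_i$ if $\omega_i^\theta\ne\omega_{i+1}^\theta$ and zero otherwise.

For real $t$, the expectation value in $\Psi_\theta$ is

$$
\langle O\rangle=\sum_{\theta'}O_{\rm eff}(\theta',\theta)\frac{\langle\Psi_\theta|\Psi_{\theta'}\rangle}{\langle\Psi_\theta|\Psi_\theta\rangle}.
$$

The ratios have modulus at most $1$, so the $\ell^1$ error bounds carry over. This proves Eq. (5).

To find a soft bond, choose $i$ where the height of $\omega^\theta$ is smallest and raise $\phi_i$ by one. This is a hop from $i+1$ to $i$, and it is allowed because it locally produces $\omega^{\theta+1}$. The only windows that acquire $f_I\neq0$ have an endpoint at $i$ and a length divisible by $q$. They have $f_I=1/2$. By Eq. (S1), $\mathcal E_i\le CVq^{-8}$.

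Since $|t_i|\ge\alpha|t|$, this bond has $|\langle B_i\rangle|\ge cg$ for small $g$. If $\rho\ne1/2$, some bond of the same parity joins equal occupations and has $\langle B\rangle=O(g^2)$. So for $q\ge3$ both profiles have period $2q$, and both fail to have period $2$ by an amount independent of $L$. Each then has a Fourier coefficient bounded away from zero at some $k\in(\pi/q)\mathbb Z$ with $k\neq0,\pi$. By Cauchy–Schwarz, the structure factor is at least the squared modulus of that coefficient. This completes (iii). ∎

**Corollary.** The endpoints $\mu_\rho\mp w_q/2$ are $\sum_rr\bar J_r(\lceil\rho r\rceil-1)$ and $\sum_rr\bar J_r\lfloor\rho r\rfloor$. The open intervals between them are therefore disjoint for different $\rho$. They lie between $0$ and $\sum_rr(r-1)\bar J_r=2\sum_r\bar V_r$. Exactly $r-1$ fillings have $\rho r\in\mathbb Z$, so the widths add up to the length of this range.

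Theorem 1 applies for $q\le q_*=(cV/|t|)^{1/8}$, and the number of such fillings is of order $q_*^2$. Since $w_q\le CVq^{-7}$, the uncovered measure is at most

$$
CV\sum_{q\le q_*}q^{-6}(q/q_*)^{20/3}+CV\sum_{q>q_*}q^{-6}\le CVq_*^{-5}.
$$

This is Eq. (6). ∎

## 4. Verification of phases for strong dimerization

To prove Theorem 2, treat each cell as one site with four states: empty, bonding, antibonding and doubly occupied. Let $P_x^a$ and $P_x^d$ project onto the last two. The intra-cell hopping equals $-|t|N_x+2|t|(P_x^a+P_x^d)$.

Put $U=Va_1^6/(a_1+a_2)^6$, so that $\alpha^2V/64\le U\le\alpha^2V$. The repulsion between cells at distance $r$ is $Ur^{-6}N_xN_{x+r}$ plus a remainder whose matrix elements are at most $CU\alpha^{1/3}r^{-7}$.

Apply Sec. 1 to the uniform lattice of cells, with $(V,p,q)$ replaced by $(U,p',q')$. The identities for $f_I$ use only that occupations are integers. They also hold for $p'=q'=1$, provided the single-cell windows are included in Eq. (3). The window sum now contains an on-site repulsion $\sum_{I\ni x}J_I<3U$. After absorbing $-|t|N$ into $\mu$, the remaining on-site energy is

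$$2|t|(P_x^a+P_x^d)+\Big(V-\sum_{I\ni x}J_I\Big)P_x^d\ \ge0 .$$

Divide this by $\Delta=c_0Uq'^{-8}$ and add it to $h_{\{x\}}$. For $c_0\le2^{-8}$, the assumption $g\ge\alpha^2$ gives $|t|\ge\Delta$. Property (P) then holds for the $q'$ patterns whose occupied cells are bonding. Cell translations act transitively on them.

The bounds of Sec. 2 carry over. The tail has norm at most $CM^{-5}$. A hop over $r$ cells has amplitude at most $C\alpha|t|r^{-3}$ and boundedly many outcomes, all with the same occupations. The inter-cell hopping thus has norm at most $CMg/\alpha$. By Eq. (S9), the remainder of the repulsion has norm at most $CRU\alpha^{1/3}/\Delta$. Hence

$$\epsilon\le C(M^{-5}+M\eta)$$

with an absolute constant $C$.

Fix $M$ large and then $c$ small. The gap, the splitting and the plateau follow as in Sec. 3, using Eq. (S11) at this fixed $M$. Next multiply the inter-cell hopping and the remainder by a complex number $z$. The matrices $O_{\rm eff}$ for $N_x$ and $B_{2x-1}$ are bounded and analytic on a disk of radius proportional to $1/\eta$. Cauchy's estimate at $z=1$ gives Eq. (7).

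Bond reflections act as signed permutations of the cell basis, and every step of the construction commutes with them. Thus $\mathcal G$ permutes the $q'$ states up to signs. Translations alone are already transitive, so each state is preserved by some reflection. ∎

## 5. Analytical methods

This section proves the Proposition. Throughout, $1\le\kappa\le2$ and $0<\delta\le1$.

For $X$ other than the whole ring, let $W_X^+$ keep the off-diagonal matrix elements of $W_X$ whose initial configuration agrees with a single pattern on all of $X$. Set $W_{\rm ring}^+=0$. Neither $W\mapsto W^+$ nor $W\mapsto W-W^+$ increases the norm.

Call $F$ a *creation interaction* if $F=F^+$. Acting on a pattern, $F_X$ changes some site but leaves at least $R$ consecutive sites unchanged. The result is not a pattern, so $E_X\ge1$ on the range of $F_X$. We may therefore define

$$A(F)_X=E_X^{-1}F_X,\qquad\text{so that}\qquad[H_0,A(F)]=F .$$

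A commutator of terms with overlapping labels $X,Y$ receives the label $X\cup Y$. Terms with disjoint labels commute. For overlapping labels, $d(X\cup Y)\le d(X)+d(Y)-1$, and hence $\lambda_\kappa(X\cup Y)\le\lambda_\kappa(X)\lambda_\kappa(Y)$.

**Step 1: commutators.** Let $A=A(F)$ and $\operatorname{ad}W=[W,A]$. If $A_X$ takes $\sigma$ to $\sigma'$, then

$$1+E_Y(\sigma')\le1+E_Y(\sigma)+E_X(\sigma')\le2E_X(\sigma')\,(1+E_{X\cup Y}(\sigma)).$$

The factor $E_X(\sigma')$ cancels the denominator in $A_X$. Summed over $\bar X=\mathcal B$ and $\bar Y=\mathcal B'$, the products $W_YA_X$ thus contribute at most $2\gamma_{\mathcal B}(F)\gamma_{\mathcal B'}(W)$ to Eq. (S6). The products $A_XW_Y$ contribute at most $\gamma_{\mathcal B}(F)\gamma_{\mathcal B'}(W)$.

Lowering $\kappa$ by $\delta$ gains a factor $e^{-\delta|\mathcal B\cup\mathcal B'|/3}$. This absorbs the choice of a common block at cost $C/\delta$, so $\|\operatorname{ad}W\|_{\kappa-\delta}\le C\delta^{-1}\|F\|_\kappa\|W\|_\kappa$. Applying this $j$ times with steps $\delta/j$ gives

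$$
\frac1{j!}\|\operatorname{ad}^jW\|_{\kappa-\delta}\le\big(C\|F\|_\kappa/\delta\big)^j\,\|W\|_\kappa .\tag{S12}
$$

Covariance is not needed in this step.

**Step 2: domains carry no bulk energy.** Let $D$ be covariant with $D^+=0$. Put $\chi_Y(\sigma)=e^{\kappa v(Y)}\|D_Y\sigma\|/(1+E_Y(\sigma))$. For any $\sigma$, block $\beta$ and site $i$,

$$
\begin{aligned}
\sum_{Y:\,\beta\in\bar Y}d(Y)\chi_Y(\sigma)&\le\|D\|_\kappa,\\
\sum_Yd(Y)\chi_Y(\sigma)E_Y(\sigma)&\le\|D\|_\kappa H_0(\sigma),\\
\sum_{Y:\,i\in\mathrm{hull}\,Y}\chi_Y(\sigma)&\le C\|D\|_\kappa .
\end{aligned}\tag{S13}
$$

The first line follows from the definition of the norm. The second follows from the first by expanding $E_Y$ in the $h_I$. For the third, let $d_{\mathcal B}$ be the smallest $d(Y)$ with $\bar Y=\mathcal B$. All such $Y$ have $d(Y)\le d_{\mathcal B}+2$, and together they contribute at most $\gamma_{\mathcal B}/d_{\mathcal B}$. At most $Cd_{\mathcal B}$ block translations of $\mathcal B$ can bring $i$ into one of their hulls. Averaging over translations gives the bound.

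Now let $\sigma$ be a non-pattern, marked as in (P). Call $Y$ *dirty* if its hull contains a marked site, and *clean* otherwise. On a clean $Y$, $\sigma$ agrees with one pattern, so $D_Y$ acts on $\sigma$ as the scalar $D_Y(\sigma,\sigma)$. Define

$$E_*=\sum_{Y\ne\rm ring}D_Y(\omega,\omega),$$

which by symmetry is the same for all patterns $\omega$. We claim that

$$
\Big|\sum_{Y\ \rm clean}D_Y(\sigma,\sigma)-E_*\Big|\le C\|D\|_\kappa H_0(\sigma).\tag{S14}
$$

Let $e_i(\omega)=\sum_{Y\ni i,\,Y\ne\rm ring}D_Y(\omega,\omega)/|Y|$. This function of $i$ is $\Lambda$-periodic, is bounded by $\|D\|_\kappa/R$, and has mean $E_*/L$.

Take a maximal unmarked arc $K$ with $|K|\ge R$, on which $\sigma=\omega$. The sum of the clean terms in $K$ differs from $\sum_{i\in K}e_i(\omega)$ only through labels whose hull contains a marked site adjacent to $K$. By Eq. (S13) and periodicity, that sum equals $|K|E_*/L+O(\|D\|_\kappa)$. A shorter arc or a marked site contains no clean term, and its share of $E_*$ is $O(\|D\|_\kappa)$. There are at most $H_0(\sigma)$ arcs and at most $H_0(\sigma)$ marks, which proves Eq. (S14).

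**Step 3: the linearized equation.** For creation interactions, introduce the second norm

$$|F|_\kappa=\max_\omega\frac RL\sum_X\lambda_\kappa(X)\|F_X\omega\|\ \le\ \|F\|_\kappa .$$

For $D$ as in Step 2, we show that

$$\big|[D,A(F)]^+\big|_\kappa\le C\|D\|_\kappa|F|_\kappa ,\tag{S15}$$

with no loss in $\kappa$.

Only labels $X\cup Y\neq\rm ring$ matter. For these, $[D_Y,A_X]\omega=(D_Y-D_Y(\omega,\omega))A_X\omega$. Fix $X$ and a configuration $\sigma$ occurring in $A_X\omega$. Its coefficient is $F_X(\sigma,\omega)/H_0(\sigma)$. It therefore suffices to bound the weighted contribution of $\sigma$ by $C\|D\|_\kappa\lambda_\kappa(X)H_0(\sigma)$.

The dirty labels contribute at most

$$
e^{\kappa v(X)}\sum_{Y\ {\rm dirty},\ Y\cap X\ne\emptyset}\big(d(X)+d(Y)\big)\big[\chi_Y(\sigma)E_Y(\sigma)+\chi_Y(\sigma)+\chi_Y(\omega)\big].
$$

For the first term in the square bracket, use the second line of Eq. (S13). For the other two multiplied by $d(X)$, use the third line at each marked site. For those multiplied by $d(Y)$, use the first line on each of the at most $3d(X)$ blocks meeting $X$. Each part has the required bound.

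A clean $Y$ contributes only if $\sigma$ agrees on it with a pattern different from $\omega$. Distinct patterns differ somewhere in every $\Lambda$ consecutive sites. Every site of such a $Y$ is thus within distance $R$ of a site changed by $A_X$, so $Y\subset X$. All clean contributions therefore have the same label $X$ and can be added before taking the norm. Their sum is the scalar

$$
\sum_{Y\ \rm clean}\big[D_Y(\sigma,\sigma)-D_Y(\omega,\omega)\big]
=\Big[\sum_{Y\ \rm clean}D_Y(\sigma,\sigma)-E_*\Big]+\sum_{Y\ {\rm dirty},\ Y\ne\rm ring}D_Y(\omega,\omega).
$$

By Eqs. (S13) and (S14), its modulus is at most $C\|D\|_\kappa H_0(\sigma)$. This proves Eq. (S15).

**Step 4: comparison of the norms.** For a covariant creation interaction,

$$\|F\|_{\kappa-\delta}\le C\delta^{-2}|F|_\kappa ,\tag{S16}$$

with a constant independent of the number of patterns.

Fix $\sigma$, a set $\mathcal B$ and a block $\beta\in\mathcal B$. Any $X$ with $\bar X=\mathcal B$ contains one of the six half-blocks of $\beta$ and its two neighbors. A pattern is determined by its values on a half-block. At most six patterns therefore occur among the terms with $F_X\sigma\neq0$. At parameter $\kappa-\delta$ this gives

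$$\gamma_{\mathcal B}(F)\le6\max_\omega\sum_{\bar X=\mathcal B}\lambda_{\kappa-\delta}(X)\|F_X\omega\| .$$

Every pattern is a translate of one of two fixed patterns by an even $s\in[0,\Lambda)$. By covariance, we may shift $X$ instead of the pattern. As $s$ varies, each of the at most $2v(X)$ endpoints of $X$ crosses at most one block boundary. Hence $\overline{X+s}$ takes at most $3v(X)$ values, each with at most $3v(X)$ blocks.

In $(R/L)\sum_{\mathcal B}|\mathcal B|\gamma_{\mathcal B}$, each term acting on one of the two fixed patterns is thus counted with a factor at most $Cv(X)^2$. Since $v^2e^{-\delta v}\le\delta^{-2}$, Eq. (S16) follows.

**Step 5: iteration.** Write $W=D+F$ with $F=W^+$, and let $f=\|F\|_\kappa$. For small $\|D\|_\kappa$, Eq. (S15) allows us to solve

$$\Phi+[D,A(\Phi)]^+=-F$$

by a Neumann series. The solution is a covariant creation interaction with $|\Phi|_\kappa\le2f$. By Eq. (S16), $\|\Phi\|_{\kappa-\delta}\le C\delta^{-2}f$. With $A=A(\Phi)$,

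$$
\begin{aligned}
e^{-A}(H_0+W)e^{A}={}&H_0+D+\big(F+\Phi+[D,A]\big)\\
&+[F,A]+\sum_{j\ge2}\frac{\operatorname{ad}^jW}{j!}+\sum_{j\ge1}\frac{\operatorname{ad}^j\Phi}{(j+1)!}.
\end{aligned}
$$

The term in parentheses has no creation part. If $\delta^{-3}f$ is small, Eq. (S12) shows that the new interaction $D'+F'$ satisfies

$$\|F'\|_{\kappa-2\delta}\le C\delta^{-6}f^2,\qquad\|D'-D\|_{\kappa-2\delta}\le C\delta^{-3}f .$$

Start at $\kappa=2$ and use $\delta_j=2^{-j-2}$ for $j\ge0$, so that $\kappa$ decreases to $1$. For $\epsilon$ below an absolute constant, induction gives $f_j\le2^{-7j}\epsilon$ and keeps the norm of $D_j$ below $C\epsilon$. On the finite ring, $S=e^{A_0}e^{A_1}\cdots$ converges to an invertible operator. In the limit,

$$S^{-1}(H_0+W)S=H_0+D_\infty,\qquad D_\infty^+=0,\qquad\|D_\infty\|_{1}\le C\epsilon .$$

Set $\mathcal M=D_\infty-E_*$, with $E_*$ defined as in Step 2. On a pattern only the term labeled by the whole ring remains, and its weight is at least $e^{L/R}$. On any other configuration, Eq. (S14) bounds the clean terms and Eq. (S13) bounds the dirty ones. This proves Eq. (S7).

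Each step preserves covariance and, when present, particle-number conservation. All series converge uniformly, which gives analyticity. If every $W_X$ is diagonal, then $F=0$ and $S=1$.

Finally, by Eq. (S12) the $j$th conjugation multiplies the interaction norm of $O$ by at most $1+C\delta_j^{-3}f_j$. The product of these factors is bounded. Every label generated contains the original label of $O$, so the norm (S6) controls the sum of all terms. This gives Eq. (S8) and completes the proof. ∎
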